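\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Div}{\mathop{\rm div}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\subsect}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip}
\newenvironment{statement}[1]{\medskip\noindent{\bf #1.}\ \sl}{\par\medskip}

\title{Two vector fields and the first eigenvalue\\ of a symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Polterovich showed that the first eigenvalue of the Laplacian is
unbounded on the set of metrics compatible with a split symplectic form
on $T^4\times M$. Buhovsky later extended this to all closed symplectic
manifolds of dimension at least four. This note gives a short elementary
proof of both theorems. The metrics are given by an explicit formula in
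terms of two vector fields. The only analysis needed is the Poincar\'e
inequality on an interval and one integration by parts.

\sect{1. Introduction and main results}

\subsect{1.1 The problem and its known solutions}

Let $(P,\omega)$ be a closed symplectic manifold of dimension $2n$. A
Riemannian metric is {\it compatible} with $\omega$ if it has the form
$g(\xi,\eta)=\omega(\xi,J\eta)$ for an almost complex structure $J$. All
such metrics have the same volume form $\mu=\omega^n/n!$. Write
$\lambda_1(P,g)$ for the first positive eigenvalue of the Laplacian on
functions, and $\lambda_1(P,\omega)$ for its supremum over compatible
metrics.

For surfaces $\lambda_1(P,\omega)$ is finite, by Hersch [He] and Yang
and Yau [Y-Y]. In higher dimensions it was shown to be infinite in three
stages.

\medskip
{\it 1.1.A Products with $T^4$.} Polterovich [P, Theorem 1.2.A]
constructs a bracket-generating field of isotropic planes on
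$T^4\times M$ and shrinks the metric along it. The lower bound for
$\lambda_1$ comes from H\"ormander's theory of hypoelliptic
operators [Ho].

\medskip
{\it 1.1.B Products with $T^2$.} Mangoubi [M] allows the rank of the
distribution to drop on a null set. He handles this set with the Sobolev
spaces of Rothschild and Stein [R-S].

\medskip
{\it 1.1.C All manifolds of dimension at least four.} Buhovsky
[Bu, Theorem 1.10] dispenses with H\"ormander's theory. He builds a
metric on a thin spherical shell from a flow which spreads small caps
almost uniformly over the sphere. He then places such a shell in each
simplex of a triangulation. The resulting proof is considerably longer
than that of 1.1.A.

\subsect{1.2 The result}

\begin{statement}{Theorem 1.2.A}
Let $(P,\omega)$ be a closed symplectic manifold of dimension at least
$4$. There are compatible metrics $g_t$, $t>0$, and a constant $c>0$
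such that $\lambda_1(P,g_t)\geq ct$. In particular
$\lambda_1(P,\omega)=\infty$.
\end{statement}

The last assertion is Buhovsky's theorem. Taking $P=T^4\times M$, with
the standard form $\sigma$ on the torus, gives Polterovich's.

\begin{statement}{Corollary 1.2.B}
For every closed symplectic manifold $(M,\Omega)$, a point included,
$\lambda_1(T^4\times M,\sigma\oplus\Omega)=\infty$.
\end{statement}

The contribution of this note is the proof. It uses none of the results
in 1.1, and takes for granted only the following textbook facts:
existence of a compatible metric, Darboux's theorem, the Poincar\'e
lemma, and exactness of a top-degree form with zero integral on a closed
connected oriented manifold. The results of [P] on K\"ahler metrics and
on fibrations are independent of 1.2.B and are not treated here.

\subsect{1.3 The method and its sources}

As in [P], which builds on [B-B], we look for isotropic directions that
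suffice for a Poincar\'e inequality, and we make them short. The point is
that this inequality does not require H\"ormander's condition. We obtain
it for two vector fields $X,Y$, the second of which vanishes outside one
Darboux chart.

On a cube in this chart, $X$ crosses a sequence of parallel slabs, and
$Y$ points along a different coordinate axis in each slab. This is
modelled on the fields $\sum\phi_j(s)Z_j$ of [P] and [M]. We replace
their trigonometric coefficients by bump functions with disjoint
supports. One can then average in one variable at a time, as in the
standard proof of the Poincar\'e inequality on a product.

Outside the cube $X$ has divergence $1$, and integration by parts extends
the estimate to the whole manifold. This use of positive divergence is
familiar from bounds for Dirichlet eigenvalues, see [B-M, Lemma 2.1].
The plan of spreading a local estimate along a vector field is present
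in [Bu]. Here the divergence equation takes the place of the
triangulation and the radial flows used there.

In section 2 we construct the metrics and reduce the theorem to the
Poincar\'e inequality, which is proved in section 3.

\sect{2. Shrinking along two vector fields}

\subsect{2.1 Two propositions}

All functions and vector fields are smooth. We write $\|\cdot\|$ for the
norm of $L^2(P,\mu)$, and $\|\cdot\|_Q$ for the $L^2$-norm over a
subset $Q$.

\begin{statement}{Proposition 2.1.A}
Let $X,Y$ be vector fields on $(P,\omega)$ with $\omega(X,Y)\equiv0$.
For each $t>0$ there is a compatible metric $g_t$ such that
$$|\nabla_t f|_t^2\geq t\bigl((Xf)^2+(Yf)^2\bigr)$$
for every function $f$. Here the gradient and its length are taken with
respect to $g_t$.
\end{statement}

\begin{statement}{Proposition 2.1.B}
Let $(P,\omega)$ be closed, connected and of dimension at least $4$.
There are vector fields $X,Y$ with $\omega(X,Y)\equiv0$ and a constant
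$C>0$ such that for every function $f$
$$\min_{a\in\R}\|f-a\|\leq C\bigl(\|Xf\|+\|Yf\|\bigr).$$
\end{statement}

\noindent{\bf Proof of 1.2.A:} Treating the components separately, we
may assume that $P$ is connected. Take $X,Y$ from 2.1.B and $g_t$ from
2.1.A. An eigenfunction $f$ for $\lambda_1(P,g_t)$ has zero mean, so
$\|f\|=\min_a\|f-a\|$. Hence
$$\|f\|^2\leq 2C^2\bigl(\|Xf\|^2+\|Yf\|^2\bigr)
\leq\frac{2C^2}{t}\int_P|\nabla_tf|_t^2\,\mu
=\frac{2C^2}{t}\,\lambda_1(P,g_t)\,\|f\|^2 ,$$
and we can take $c=1/(2C^2)$. \QED

\subsect{2.2 A formula for the metrics}

The deformation below is a version of the one in [P, 2.1], written so
that it stays smooth where $X$ and $Y$ become dependent.

\medskip
\noindent{\bf Proof of 2.1.A:} Fix a compatible metric
$g=\omega(\cdot,J\cdot)$, and define endomorphisms of $TP$ by
$$S\xi=t\bigl(g(X,\xi)X+g(Y,\xi)Y\bigr),\qquad T=JSJ^{-1}.$$
They are $g$-symmetric and non-negative, and conjugation by $J$
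interchanges them. Since $\omega(X,Y)=0$, the span of $X,Y$ is
$g$-orthogonal to the span of $JX,JY$. Thus $ST=TS=0$, and
$$A:=(1+S)(1+T)^{-1}=(1+T)^{-1}+S.$$
The second expression shows that $A$ is symmetric and positive definite,
with $A\geq S$. The first shows that $JAJ^{-1}=A^{-1}$. Therefore
$J_t=JA^{-1}=AJ$ satisfies $J_t^2=-1$, and
$$g_t(\xi,\eta):=\omega(\xi,J_t\eta)=g(\xi,A^{-1}\eta)$$
is a compatible metric. If $\nabla$ denotes the $g$-gradient, then
$\nabla_tf=A\nabla f$, whence
$$|\nabla_tf|_t^2=g(A\nabla f,\nabla f)\geq g(S\nabla f,\nabla f)
=t\bigl((Xf)^2+(Yf)^2\bigr).$$
\QED

\sect{3. The Poincar\'e inequality}

\subsect{3.1 Averaging on a cube}

Put $m=2n-1$. Let $x_0,\dots,x_m$ be the coordinates on $\R^{2n}$, let
$\partial_j=\partial/\partial x_j$, and let $Q=[0,1]^{2n}$ carry
Lebesgue measure. Choose disjoint closed intervals
$I_1,\dots,I_m\subset[0,1]$ of the same length $\ell>0$. Choose
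functions $\beta_1,\dots,\beta_m$ on $\R$ with disjoint compact supports
such that $\beta_j=1$ on $I_j$. The vector field
$$W=\sum_{j=1}^m\beta_j(x_0)\,\partial_j$$
equals $\partial_j$ on the slab $Q_j=\{x\in Q: x_0\in I_j\}$.

\begin{statement}{Lemma 3.1.A}
If $f$ has zero mean over $Q$, then
$$\|f\|_Q\leq C_1\bigl(\|\partial_0f\|_Q+\|Wf\|_Q\bigr),
\qquad C_1=1+m\ell^{-1/2}.$$
\end{statement}

\noindent{\bf Proof:} Let $E_j$ denote averaging over $x_j\in[0,1]$. It
is an orthogonal projection in $L^2(Q)$, and for $j\geq1$ also in
$L^2(Q_j)$. A function $v$ on $[0,1]$ differs from its mean by at most
$\int_0^1|v'|\leq(\int_0^1v'^2)^{1/2}$. Applying this on lines parallel
to the axes, and setting $h=E_0f$, we get
$$\|f-h\|_Q\leq\|\partial_0f\|_Q,\qquad
\|(1-E_j)f\|_{Q_j}\leq\|\partial_jf\|_{Q_j}\leq\|Wf\|_Q\quad(j\geq1).$$
The function $(1-E_j)h$ does not depend on $x_0$, so its norm can be
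measured on one slab:
\begin{align*}
\ell^{1/2}\|(1-E_j)h\|_Q=\|(1-E_j)h\|_{Q_j}
&\leq\|h-f\|_{Q_j}+\|(1-E_j)f\|_{Q_j}\\
&\leq\|\partial_0f\|_Q+\|Wf\|_Q .
\end{align*}
Finally, $E_1\cdots E_mh$ is the mean of $f$, which is zero. Hence
$$h=\sum_{j=1}^mE_1\cdots E_{j-1}(1-E_j)h,\qquad\text{so}\qquad
\|h\|_Q\leq\sum_{j=1}^m\|(1-E_j)h\|_Q.$$
The lemma follows from $\|f\|_Q\leq\|f-h\|_Q+\|h\|_Q$. \QED

\subsect{3.2 From the cube to the manifold}

\noindent{\bf Proof of 2.1.B:}

\smallskip
1) {\it A chart in which $\omega(W,\partial_0)=0$.} Choose a function
$b$ on $\R$ with $b'=1$ on $\supp\beta_1$ and $b'=0$ on $\supp\beta_2$.
Take Darboux coordinates, $\omega=\sum dp_i\wedge dq_i$. Since $n\geq2$,
we can define new coordinates $x_0,\dots,x_m$ by
$$q_1=x_0,\qquad p_1=x_1,\qquad p_2=x_2-x_1,\qquad q_2=x_3+b(x_0),$$
the remaining $p_i,q_i$ being renamed $x_4,\dots,x_m$. The proposition
is unaffected when $\omega$ is multiplied by a positive constant. So we
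may assume that the Darboux chart is large enough to contain the box
$U=\{-1<x_j<2\text{ for all }j\}\supset Q$.

The change of coordinates is triangular with unit diagonal, so
$\mu=\pm\,dx_0\wedge\dots\wedge dx_m$ on $U$. Moreover
$\partial_0=\partial/\partial q_1+b'\,\partial/\partial q_2$, which gives
$$\omega(\,\cdot\,,\partial_0)=dp_1+b'\,dp_2=(1-b')\,dx_1+b'\,dx_2 .$$
By the choice of $b$,
$$\omega(W,\partial_0)=(1-b')\beta_1+b'\beta_2=0.$$

\smallskip
2) {\it The vector fields.} Choose a function $\rho$ on $P$ with
$\rho=1$ outside $Q$ and $\int_P\rho\,\mu=0$. As $P$ is closed and
connected, $\rho\mu=d\alpha$ for some $(2n-1)$-form $\alpha$. Put
$K=1+\max|\rho|$, and define on $U$
$$u(x)=K+\int_0^{x_0}\rho(s,x_1,\dots,x_m)\,ds .$$
Then $u\geq1$ on $Q$, and $d(i_{u\partial_0}\mu)=(\partial_0u)\mu=\rho\mu$
on $U$. By the Poincar\'e lemma, $\alpha-i_{u\partial_0}\mu=d\theta$ for
some form $\theta$ on $U$.

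Let $\chi$ be a function with compact support in $U$ which equals $1$ on
an open set $V\supset Q$. Let $\psi$ be a function with compact support
in $V$ which equals $1$ on $Q$. Define vector fields $X,Y$ on $P$ by
$$i_X\mu=\alpha-d(\chi\theta),\qquad Y=\psi W .$$
Then $\Div_\mu X=\rho$ on $P$, and $X=u\partial_0$ on $V$. Since $Y$ is
supported in $V$, step 1 shows that $\omega(X,Y)=0$ everywhere.

\smallskip
3) {\it The estimate.} After subtracting a constant, we may assume that
$f$ has zero mean over $Q$. On $Q$ we have $|\partial_0f|\leq|Xf|$ and
$Wf=Yf$, so 3.1.A gives
$$\|f\|_Q\leq C_1\bigl(\|Xf\|+\|Yf\|\bigr).$$
The function $\Div_\mu(f^2X)=\rho f^2+2f\,Xf$ integrates to zero over
$P$. Also $1-\rho$ vanishes outside $Q$ and is at most $K$. Therefore
$$\|f\|^2=\int_P(1-\rho)f^2\,\mu-2\int_Pf\,(Xf)\,\mu
\leq K\|f\|_Q^2+2\|f\|\,\|Xf\| .$$
Since $\|f\|_Q\leq\|f\|$, we conclude that
$$\|f\|\leq K\|f\|_Q+2\|Xf\|\leq(KC_1+2)\bigl(\|Xf\|+\|Yf\|\bigr).$$
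This proves 2.1.B, and with it 1.2.A and 1.2.B. \QED

\noindent{\bf Remark 3.2.A.} The assumption $n\geq2$ enters only in
step 1. The second pair $(p_2,q_2)$ allows the hyperplane
$\ker\omega(\cdot,\partial_0)$ to turn from one slab to the next, so
that each axis $\partial_j$ lies in it somewhere. Outside $V$ our two
fields span at most a line. In particular we make no claim about
Mangoubi's conjecture [M] that every closed symplectic manifold of
dimension at least four carries an isotropic singular distribution
satisfying H\"ormander's condition.

\end{document}
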